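# A short proof that diagonal Laplacian solitons are algebraic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lauret proved that a closed semi-algebraic Laplacian soliton with compact isotropy is algebraic if and only if its Laplacian flow is diagonal. We give a short proof from the definitions, based on two facts: a continuous family of conjugate diagonal matrices is constant, and a bounded two-sided geometric progression is constant. Compact isotropy is not needed. We also show, with no uniqueness assumption on the flow, that every homogeneous Laplacian soliton has a semi-algebraic presentation. The characterization therefore holds for all closed homogeneous solitons.

## 1. Introduction

### Definitions

Let $M=G/K$ be a connected, almost effective homogeneous space with origin $o$, and let $\varphi$ be a $G$-invariant $G_2$-structure. We identify invariant tensors with their values at $o$. Given a reductive decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$, we identify $T_oM$ with $\mathfrak p$. For $A\in\operatorname{End}(T_oM)$ and a $3$-form $\psi$, put
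$$
\theta(A)\psi=-\psi(A\cdot,\cdot,\cdot)-\psi(\cdot,A\cdot,\cdot)-\psi(\cdot,\cdot,A\cdot),
\qquad\text{so that}\qquad e^{s\theta(A)}\psi=(e^{-sA})^*\psi .
$$

The $\mathrm{GL}(T_oM)$-orbit of a positive $3$-form is open. So for each invariant $G_2$-structure $\psi$ there is a unique operator $Q_\psi$, orthogonal to the stabilizer $\mathfrak g_2(\psi)$ in the metric of $\psi$, such that
$$
\Delta_\psi\psi=\theta(Q_\psi)\psi .
$$
It depends smoothly on $\psi$. If $\psi$ is closed, then $\Delta_\psi\psi\in\Omega^3_1\oplus\Omega^3_{27}$, that is, $Q_\psi$ is symmetric ([B], [LW, §2.2]).

On invariant forms, the Laplacian flow $\dot\varphi_t=\Delta_{\varphi_t}\varphi_t$ is an ODE. Let $\varphi_t$ be its maximal solution with $\varphi_0=\varphi$, and write $Q_t=Q_{\varphi_t}$ and $Q=Q_0$. Following [L1], we call $(G/K,\varphi)$

* a **semi-algebraic soliton** if $\varphi_t=r_t^3f_t^*\varphi$ for every $t$, where $r_t\in\mathbb R\setminus\{0\}$ and $f_t$ is induced by an automorphism of $G$ taking $K$ onto $K$ (we assume no regularity in $t$);
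* an **algebraic soliton** if, for some reductive decomposition and some $c\in\mathbb R$, the map $0_{\mathfrak k}\oplus(Q-cI)$ is a derivation of $\mathfrak g$;
* **diagonal** if all the $Q_t$ are diagonal in one $\varphi$-orthonormal basis of $T_oM$.

By uniqueness for ODEs, $\varphi_t$ is also the $\operatorname{Aut}(M,\varphi)$-invariant solution. Hence being diagonal depends only on $(M,\varphi)$, and not on $G$.

### The theorem

**Theorem 1.**

* **(a)** A diagonal semi-algebraic soliton is algebraic. One can take $\mathfrak p$ to be the orthogonal complement of $\mathfrak k$ for the Killing form.
* **(b)** For an algebraic soliton, every $Q_t$ is a multiple of $Q$. Hence it is diagonal whenever $Q$ is symmetric.

*In particular, a closed semi-algebraic soliton is diagonal if and only if it is algebraic.*

### Previous results

For compact $K$, the last sentence is Lauret's theorem [L1, Theorem 4.10]. Its model is the Ricci flow result of Lafuente and Lauret [LL, Theorem 5.2]. Lauret later extended it to general geometric flows with $Q$ symmetric, still for compact $K$ [L3, Theorem 7.3]. Semi-algebraic Ricci solitons are always algebraic (Jablonski [J2]), but semi-algebraic Laplacian solitons need not be (Nicolini [N], Lauret [L1]).

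All proofs of the characterization known to me start from a soliton derivation. In [L1] the steps are as follows.

1. Following Jablonski [J1], modify the automorphisms so that they fix $K$ pointwise. This uses the theorem that $\operatorname{Aut}(K)_0$ consists of inner automorphisms when $K$ is compact.
2. Differentiate them to get a derivation $E$ with $Q=cI+\frac12(E_{\mathfrak p}+E_{\mathfrak p}^T)$, and put $E$ in block form using the Killing form.
3. Integrate $E$ to get explicit formulas for $\varphi_t$ and $Q_t$.
4. Differentiate $[Q_t,Q]=0$ and use a trace identity to show that $E$ is normal.
5. Invoke the result that the transpose of a normal derivation is a derivation.

The converse is deduced there from the description of algebraic solitons in [L2], stated for simply connected spaces.

### What is new

Our proof of (a) never constructs $E$. Of the five steps, it keeps only the choice of the Killing complement. A continuity argument makes the flow equation linear. Iterating a single automorphism, which needs no normalization, then gives the derivation identity. No result about solitons or derivations is quoted. The proof uses neither compactness of $K$, nor simple connectivity, nor continuity of $f_t$ in $t$.

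Sections 2 and 3 contain the whole proof. Section 4 treats the two companion results of [L1]. The first is the existence of a semi-algebraic presentation, which we prove without the uniqueness hypothesis of [L1, Corollary 4.4]. The second is the known example of a soliton not equivalent to any algebraic one. We do not revisit the separate analysis of almost abelian groups in [L1].

## 2. Two standard facts

**The Killing complement** (cf. [LL, Lemma 2.1]). An isometry of $M$ fixing $o$ is determined by its differential, so the isotropy representation embeds $\mathfrak k$ in $\mathfrak{so}(T_oM)$. Thus, for $0\ne Z\in\mathfrak k$, the map $\operatorname{ad}Z$ is skew-symmetric and nonzero on $\mathfrak g/\mathfrak k$. It is also skew-symmetric on $\mathfrak k\subset\mathfrak{so}(T_oM)$ for the trace inner product. Hence the Killing form satisfies $B(Z,Z)=\operatorname{tr}(\operatorname{ad}Z)^2<0$.

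It follows that the $B$-orthogonal space $\mathfrak p$ of $\mathfrak k$ is a complement to $\mathfrak k$. Any automorphism of $\mathfrak g$ that preserves $\mathfrak k$ also preserves $\mathfrak p$ and the inner product $-B|_{\mathfrak k}$. In particular, this decomposition is reductive.

**Naturality.** Take any reductive decomposition, an automorphism $F$ of $\mathfrak g$ preserving both summands, and $r\neq0$. If $\psi=r^3F^*\varphi$ is $\operatorname{Ad}(K)$-invariant, then on $\mathfrak p$
$$
Q_\psi=r^{-2}F^{-1}QF. \tag{1}
$$
Indeed, the exterior derivative of invariant forms is expressed through the bracket, so it commutes with $F^*$. The metric of $\psi$ is $r^2F^*g_\varphi$, and multiplying a metric by $r^2$ divides its Laplacian by $r^2$. Therefore
$$
\Delta_\psi\psi=rF^*\Delta_\varphi\varphi=\theta(r^{-2}F^{-1}QF)\psi .
$$
Finally, $A\mapsto F^{-1}AF$ carries $\mathfrak g_2(\varphi)^\perp$ onto $\mathfrak g_2(\psi)^\perp$.

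## 3. Proof of Theorem 1

**(a)** Let $\mathfrak p$ be the Killing complement, and give $\mathfrak g$ the inner product $(-B|_{\mathfrak k})\oplus g_\varphi$. If $Q=0$, take $c=0$. So assume $Q\ne0$. Let $F_t\in\operatorname{Aut}(\mathfrak g)$ be the differential of the automorphism inducing $f_t$.

*Step 1: the flow equation is linear.* By (1),
$$
r_t^2Q_t=F_t^{-1}QF_t .
$$
In particular $r_t^4\operatorname{tr}Q_t^2=\operatorname{tr}Q^2>0$, so $r_t^2$ is continuous and $r_0^2=1$. Thus $r_t^2Q_t$ is a continuous family of diagonal matrices whose diagonal entries lie in the finite set $\operatorname{Spec}Q$. It is therefore constant:
$$
r_t^2Q_t=Q=F_t^{-1}QF_t. \tag{2}
$$
The flow equation now reads $\dot\varphi_t=r_t^{-2}\theta(Q)\varphi_t$. Hence
$$
(r_tF_t)^*\varphi=\varphi_t=(e^{-sQ})^*\varphi,\qquad s=\int_0^t r_u^{-2}\,du. \tag{3}
$$

*Step 2: iterate one automorphism.* Fix one $t>0$, so that $s>0$, and write $F=F_t$. Define $c$ by $|r_t|=e^{-cs}$, and set
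$$
D=0_{\mathfrak k}\oplus(Q-cI),\qquad U=Fe^{sD}.
$$
The map $U$ is orthogonal. On $\mathfrak k$ it equals $F$. On $\mathfrak p$ it equals $\pm r_tFe^{sQ}$, and $r_tFe^{sQ}$ fixes $\varphi$ by (3).

By (2), $F$ commutes with $D$, so $U^n=F^ne^{nsD}$ for all $n\in\mathbb Z$. Choose an orthonormal basis of $\mathfrak g$ with $De_i=d_ie_i$. Since $F^n$ is an automorphism,
$$
[U^ne_i,U^ne_j]=e^{ns(d_i+d_j)}F^n[e_i,e_j]=e^{ns(d_i+d_j)}U^ne^{-nsD}[e_i,e_j].
$$
Taking the inner product with $U^ne_k$ gives
$$
\big\langle[U^ne_i,U^ne_j],U^ne_k\big\rangle=e^{ns(d_i+d_j-d_k)}\big\langle[e_i,e_j],e_k\big\rangle .
$$
The left side involves only unit vectors, so it is bounded as $n\to\pm\infty$. Hence $\langle[e_i,e_j],e_k\rangle=0$ unless $d_k=d_i+d_j$. This says exactly that $D$ is a derivation.

**(b)** If $Q=0$, the flow is stationary. So let $Q\ne0$, and suppose that $D=0_{\mathfrak k}\oplus(Q-cI)$ is a derivation. By (1) applied to $F\in\operatorname{Ad}(K)$, the operator $Q$ commutes with $\operatorname{Ad}(K)$. Hence the forms
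$$
\psi_s=(e^{-sQ})^*\varphi=e^{-3cs}(e^{-sD})^*\varphi
$$
are invariant. They satisfy $\frac{d}{ds}\psi_s=\theta(Q)\psi_s$, and (1) gives $Q_{\psi_s}=e^{2cs}Q$.

Thus $\varphi_t=\psi_{s(t)}$, where $\dot s=e^{2cs}$ and $s(0)=0$. This gives $Q_t=Q/(1-2ct)$ on the interval where $1-2ct>0$. That interval is maximal, since $Q_t$ blows up at a finite endpoint. ∎

**Remark.** The proof uses only the form $\dot\varphi_t=\theta(Q_t)\varphi_t$ of the equation, rule (1), and the fact that a linear map fixing the structure is orthogonal. It therefore applies equally to the Ricci flow, where $Q$ is the Ricci operator.

## 4. The companion results

A **Laplacian soliton** is a $G_2$-structure satisfying $\Delta_\varphi\varphi=\lambda\varphi+\mathcal L_X\varphi$ for some $\lambda\in\mathbb R$ and some complete vector field $X$. Let $h_s$ be the flow of $X$. Differentiation shows that
$$
r_t^3\,h_{s(t)}^*\varphi,\qquad r_t=\sqrt{1+\tfrac23\lambda t},\qquad s(t)=\int_0^tr_u^{-2}\,du, \tag{4}
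$$
solves the Laplacian flow. If $\varphi$ is homogeneous, the velocity of this solution has norm $r_t^{-2}|\Delta_\varphi\varphi|$. So the solution is then maximal unless $\Delta_\varphi\varphi=0$.

### Every homogeneous soliton is semi-algebraic

In [L1, Corollary 4.4], the next statement is proved assuming uniqueness of homogeneous solutions of the flow, by adapting [J1]. See also [L3, Theorem 5.2]. We work instead with the Lie derivative along $X$, as He, Petersen and Wylie did for Ricci solitons [HPW, Appendix A].

**Proposition 2.** *A connected homogeneous Laplacian soliton $(M,\varphi)$ is semi-algebraic for $G=\operatorname{Aut}(M,\varphi)$.*

*Proof.* If $\Delta_\varphi\varphi=0$, the invariant flow is stationary and there is nothing to prove. Otherwise, let $V$ be the finite-dimensional space of $G$-invariant $3$-forms. It contains $\mathcal L_X\varphi=\Delta_\varphi\varphi-\lambda\varphi$.

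For $a\in G$, the field $Y=a^*X-X$ therefore satisfies $\mathcal L_Y\varphi=0$. As a Killing field of a complete metric, $Y$ is complete, so its flow lies in $G$. Thus for every $\psi\in V$,
$$
a^*(\mathcal L_X\psi)-\mathcal L_X\psi=\mathcal L_Y\psi=0 .
$$
So $\mathcal L_X$ restricts to an endomorphism $L$ of $V$. Since $\frac d{ds}h_s^*(e^{-sL}\psi)=0$ for $\psi\in V$, we have $h_s^*=e^{sL}$ on $V$. In particular $h_s^*\varphi$ is $G$-invariant for all $s\in\mathbb R$.

Consequently (4) is the $G$-invariant solution. Moreover $h_sGh_s^{-1}\subset G$ for all $s\in\mathbb R$, so $h_s$ normalizes $G$. Choose a smooth curve $a_s\in G$ such that $f_s=a_sh_s$ fixes $o$. Then $f_s^*\varphi=h_s^*\varphi$. Conjugation by $f_s$ is an automorphism of $G$ preserving $K$, and it induces $f_s$ because $f_s(a\cdot o)=(f_saf_s^{-1})\cdot o$. ∎

Since being diagonal does not depend on the presentation, Theorem 1 and Proposition 2 give the following.

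**Corollary 3.** *For a connected homogeneous Laplacian soliton $(M,\varphi)$ with $d\varphi=0$, the following are equivalent:*

1. *it is diagonal;*
2. *it is algebraic for $G=\operatorname{Aut}(M,\varphi)$;*
3. *it is equivalent, by a diffeomorphism, to some algebraic soliton.*

### A soliton that is not equivalent to an algebraic one

This example is due to Nicolini [N] and Lauret [L1]. Take the simply connected nilpotent Lie group with $de^1=de^2=de^3=0$ and
$$
de^4=\sqrt2\,e^{12},\qquad de^5=\sqrt2\,e^{13},\qquad de^6=e^{14},\qquad de^7=e^{15}.
$$
The $G_2$-structure
$$
\varphi=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}
$$
is closed. Every invariant form divisible by $e^1$ is closed, so $d{*\varphi}=d(e^{4567}+e^{2367}+e^{2345})$. This gives
$$
\tau:=-{*d{*\varphi}}=\sqrt2(e^{25}-e^{34})+e^{47}-e^{56},
$$
$$
\Delta_\varphi\varphi=d\tau=4e^{123}+2e^{145}+\sqrt2(e^{127}-e^{136}).
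$$

Let $S=\operatorname{diag}(-2,-1,-1,0,0,1,1)$. Let $N$ send $e_2$ to $-\sqrt2e_6$, $e_3$ to $-\sqrt2e_7$, and the other basis vectors to $0$. Then
$$
\theta(S)\varphi=4e^{123}+2e^{145},\qquad
\theta(N)\varphi=\theta(N^T)\varphi=\sqrt2(e^{127}-e^{136}).
$$
Both $S+3I$ and $N$ are derivations. Their sum $E$ satisfies $\Delta_\varphi\varphi=9\varphi+\theta(E)\varphi$. Applying (4) to the automorphisms $h_s$ with differential $e^{-sE}$ shows that $\varphi$ is a semi-algebraic soliton.

On the other hand, $Q=S+\frac12(N+N^T)$, so $Qe_6=e_6-e_2/\sqrt2$. Hence no map $Q-cI$ preserves the centre $\operatorname{span}(e_6,e_7)$, and none is a derivation. By Theorem 1(a), $\varphi$ is not diagonal. By Theorem 1(b), it is not equivalent to any algebraic soliton.

## References

[B] R. Bryant, *Some remarks on $G_2$-structures*, Proceedings of the Gökova Geometry-Topology Conference 2005, 75–109.

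[HPW] C. He, P. Petersen, W. Wylie, *Warped product Einstein metrics on homogeneous spaces and homogeneous Ricci solitons*, arXiv:1302.0246.

[J1] M. Jablonski, *Homogeneous Ricci solitons*, arXiv:1109.6556.

[J2] M. Jablonski, *Homogeneous Ricci solitons are algebraic*, arXiv:1309.2515.

[LL] R. Lafuente, J. Lauret, *On homogeneous Ricci solitons*, arXiv:1210.3656.

[L1] J. Lauret, *Laplacian flow of homogeneous $G_2$-structures and its solitons*, arXiv:1602.08367.

[L2] J. Lauret, *Geometric flows and their solitons on homogeneous spaces*, arXiv:1507.08163.

[L3] J. Lauret, *The search for solitons on homogeneous spaces*, arXiv:1912.10117.

[LW] J. Lotay, Y. Wei, *Laplacian flow for closed $G_2$ structures: Shi-type estimates, uniqueness and compactness*, Geom. Funct. Anal. 27 (2017), 165–233.

[N] M. Nicolini, *Laplacian solitons on nilpotent Lie groups*, arXiv:1608.08599.
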